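\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Cent}{\mathcal{Z}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Closed orbits of maximal tori]{Closed orbits of maximal tori on
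$\SSS$-adic homogeneous spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a connected reductive group over a number field, $G$ its
group of $\SSS$-adic points and $\Gamma$ an $\SSS$-arithmetic
subgroup. Tomanov classified the closed and the divergent orbits in
$G/\Gamma$ of tori of maximal split rank, extending results of
Margulis and of Tomanov and Weiss. We give a short proof of this
classification. Writing a Siegel set in the coordinates of the big
Bruhat cell shows how to move any point into a fixed compact set by
one explicit element of the torus. For a divergent orbit, this gives
the rank condition, the restriction to one place and the rationality
of the orbit. We also deduce Tomanov's theorem on decomposable forms
with discrete values, without using Ratner's theorem.
\end{abstract}

\maketitle

\section{Introduction}

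Let $K$ be a number field, $\SSS$ a finite set of places of $K$ that
includes the archimedean ones, and $\OO$ the ring of $\SSS$-integers.
Consider a connected reductive $K$-group $\G$ and put $G_v=\G(K_v)$
and $G=\prod_{v\in\SSS}G_v$. We embed $\G(K)$ diagonally in $G$, take
a subgroup $\Gamma\subset G$ commensurable with $\G(\OO)$, and write
$\pi:G\to G/\Gamma$ for the projection.

Let $\bD$ be a maximal $K$-split torus of $\G$. For each $v\in\SSS$
let $\bT_v\supset\bD$ be a $K_v$-torus of $\G$ that contains a maximal
$K_v$-split torus. Put $T_v=\bT_v(K_v)$ and $D_v=\bD(K_v)$. For a
non-empty $\RR\subset\SSS$ put
$$
T_\RR=\prod_{v\in\RR}T_v,\qquad D_\RR=\prod_{v\in\RR}D_v,\qquad
\rank_\RR\G=\sum_{v\in\RR}\rank_{K_v}\G .
$$
All these groups are viewed as subgroups of $G$. The orbit
$T_\RR\pi(g)$ is \emph{divergent} when $t\mapsto t\pi(g)$ is a proper
map on $T_\RR$. Centralizers and normalizers are denoted by $\Cent$
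and $\Norm$.

Our purpose is to give a new proof of the following theorem of Tomanov
\cite[Theorem 1.1]{T}.

\begin{thm}\label{main}
Suppose that $\rank_\RR\G>0$, and let $g\in G$.
\begin{enumerate}
\item[(a)] $T_\RR\pi(g)$ is closed if and only if
\begin{equation}\label{standard}
g^{-1}T_\RR\,g=C L_\RR,\qquad L_\RR=\prod_{v\in\RR}\bL(K_v),
\end{equation}
for some compact set $C$ and some $K$-torus $\bL\subset\G$, where
either $\RR=\SSS$, or $\RR$ is a singleton and $\bL$ is $K$-split.
\item[(b)] $T_\RR\pi(g)$ is divergent if and only if $\RR=\{v\}$ for
some $v$, $\rank_{K_v}\G=\rank_K\G$, and $g\in\Cent_G(D_v)\G(K)$.
\end{enumerate}
Moreover, if \eqref{standard} holds and $C_0$ is the maximal compact
subgroup of $g^{-1}T_\RR\,g$, then $C_0L_\RR$ has finite index in
$g^{-1}T_\RR\,g$. The index is $1$ if $\bT_v$ is $K_v$-split for every
non-archimedean $v\in\RR$.
\end{thm}

The wording of (a) differs in two points from that in the arXiv
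version of \cite{T}, whose numbering we follow. There $\bL$ is not
required to be split when $\RR\ne\SSS$, and $C$ is always said to be a
group. Both changes are forced by the examples in \S\ref{remarks}.

The divergent orbits of the diagonal group in
$\mathrm{SL}_n(\R)/\mathrm{SL}_n(\Z)$ were determined by Margulis
\cite[Appendix]{TW}, and the case $K=\Q$, $\SSS=\{\infty\}$ of the
theorem is due to Tomanov and Weiss \cite{TW}. For real groups,
divergent orbits of smaller tori were later studied by topological
methods in \cite{CM}, \cite{W} and \cite{ST}. The only earlier proof
of Theorem \ref{main} known to us is the one in \cite{T}, which
develops the method of Margulis and \cite{TW}. It establishes a
compactness criterion in terms of horospherical subsets of the Lie
algebra, shows that short lattice vectors span unipotent subalgebras,
and finds finitely many torus elements that expand all such
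subalgebras. An iteration then pushes points out of the cusp, and a
study of intersections of parabolic subgroups gives rationality.

None of these steps occurs below. They are replaced by one
decomposition of $G$ (Proposition \ref{decomposition}), a quick
consequence of classical reduction theory and the Bruhat
decomposition. It gives every $x\in G$ the form
$$
x=wdw^{-1}\cdot(\text{bounded})\cdot\xi ,
$$
where $w$ represents an element of a Weyl group, $d\in D_v$, and $\xi$
is rational with bounded denominators. We apply it to $x=t^kg$ with
$t\in T_\RR$. If the orbit diverges, then $wdw^{-1}$ must stay at
bounded distance from $t^k$, and so $\xi$ takes only finitely many
values. Each of the three conditions in (b) follows from a suitable
choice of $t$. Part (a) then follows from (b).

The bounded form of the Bruhat decomposition that we use (Lemma
\ref{bruhat}) is, for real groups and minimal real parabolic
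subgroups, a result of Solan and Tamam \cite[Theorem 2.1]{ST}, and we
prove it as they do. They apply it to estimate weight vectors. Bruhat
coordinates and $\SSS$-units are also used in \cite[\S4]{T2}, for
orbits already known to be rational at each place. In (a), the idea of
passing to the centralizer of a rational torus is taken from
\cite[\S6]{T}.

Theorem \ref{main} has the following consequences
\cite[Corollary 1.3 and Theorem 1.4]{T}. An orbit $T_\RR\pi(g)$ is
\emph{locally divergent} when all the orbits $T_v\pi(g)$, $v\in\RR$,
diverge.

\begin{cor}\label{dichotomy}
Let $\#\SSS>1$, $\rank_\RR\G>0$, and let $T_\RR\pi(g)$ be closed. If
$\RR=\SSS$, this orbit does not diverge. Otherwise $\#\RR=1$ and it
diverges.
\end{cor}

\begin{cor}\label{local}
Let $\rank_\RR\G>0$. For $T_\RR\pi(g)$ to be closed and locally
divergent it is necessary and sufficient that
\begin{enumerate}
\item[(i)] $\RR=\SSS$ or $\#\RR=1$;
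\item[(ii)] $\rank_{K_v}\G=\rank_K\G$ for all $v\in\RR$;
\item[(iii)] $g\in\Norm_G(D_\RR)\G(K)$.
\end{enumerate}
\end{cor}

The arithmetic application \cite[Theorem 1.9]{T} was derived there
from Theorem \ref{main} and Ratner's orbit closure theorem. We show
that Theorem \ref{main} suffices.

\begin{thm}\label{forms}
For each $v\in\SSS$ let $f_v\in K_v[x_1,\dots,x_n]$ be a product of
$m\ge1$ linearly independent linear forms over $K_v$, and put
$f=(f_v)_{v\in\SSS}$. Suppose that $f(\OO^n)$ is discrete in
$\prod_{v\in\SSS}K_v$, in the sense that it has no accumulation point
there. Then there is a form $h\in\OO[x_1,\dots,x_n]$ such that
$f_v\in K_v^*h$ for all $v\in\SSS$.
\end{thm}

In \S2 we fix notation and treat rational tori. The decomposition of
$G$ is obtained in \S3 and applied to divergent orbits in \S4. Theorem
\ref{main} and its corollaries are proved in \S5, and Theorem
\ref{forms} in \S6. No result of \cite{T}, \cite{TW} or \cite{ST} is
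assumed.

\section{Preliminaries: notation and standard facts}

\subsection{Groups}\label{groups}
Put $K_\SSS=\prod_{v\in\SSS}K_v$. For a $K$-group $\bH$ we write
$H_v=\bH(K_v)$, $H_\RR=\prod_{v\in\RR}H_v$ and $H=H_\SSS$. The
subscripts $\infty$ and $f$ refer to the archimedean and the
non-archimedean places in $\SSS$. Projections are denoted by $\pr$,
and $x_v=\pr_v(x)$. \emph{Bounded} means relatively compact.

We use the structure theory of reductive groups as in \cite[\S\S14,
20, 21]{B3}. If $\bL\subset\bT$ are $K_v$-tori, then
$\bT(K_v)/\bL(K_v)$ is compact exactly when $\bL$ contains the maximal
$K_v$-split subtorus of $\bT$. Let $\bA_v$ be the maximal $K_v$-split
subtorus of $\bT_v$ and $A_v=\bA_v(K_v)$. Thus $\bA_v$ is a maximal
$K_v$-split torus of $\G$, it contains $\bD$, and $T_v/A_v$ is
compact.

Let $\bM=\Cent_\G(\bD)$, so that
$\Cent_G(D_v)=\{x\in G: x_v\in M_v\}$. Choose opposite minimal
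parabolic $K$-subgroups $\bP=\bM\bU$ and $\bP^-=\bM\bU^-$, with
unipotent radicals $\bU$ and $\bU^-$. Then $\bP\cap\bP^-=\bM$, and the
product maps
\begin{equation}\label{cell}
\bU^-\times\bP\to\G,\qquad \bU\times\bP^-\to\G
\end{equation}
are $K$-isomorphisms onto open subvarieties. Let $\Phi^+$ be the set
of roots of $\bD$ in $\bU$, and put
$$
D_v^+=\{d\in D_v: |\alpha(d)|_v\le1\text{ for all }\alpha\in\Phi^+\}.
$$
In exponential coordinates on $U_v^-$, the map $u\mapsto d^{-1}ud$ is
diagonal with eigenvalues $\alpha(d)$, $\alpha\in\Phi^+$. Hence
\begin{equation}\label{contract}
\bigcup_{d\in D_v^+}d^{-1}C^-d\ \text{ is bounded for every compact }
C^-\subset U_v^- .
\end{equation}

\subsection{Closed orbits}\label{orbits}
Let $J$ be a closed subgroup of $G$. The orbit $J\pi(g)$ is a
translate of $(g^{-1}Jg)\pi(e)$. By the usual Baire category argument,
$J\pi(e)$ is closed if and only if $J/(J\cap\Gamma)\to G/\Gamma$ is
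proper. This says that
\begin{equation}\label{proper}
\begin{gathered}
\text{every $Y\subset J$ with $\pi(Y)$ bounded lies in
$B\,(J\cap\Gamma)$}\\
\text{for some compact $B\subset J$.}
\end{gathered}
\end{equation}
In particular, a closed orbit with finite stabilizer diverges. It also
follows that neither closedness nor divergence changes when $\Gamma$
is replaced by a commensurable group. From now on $\Gamma=\G(\OO)$,
for a fixed embedding of $\G$ in a general linear group. Finally, if a
closed cocompact subgroup of $J$ has a closed (or divergent) orbit
through a point, then so has $J$.

\begin{lem}\label{rational}
Let $\bL\subset\G$ be a $K$-torus. Then $L\pi(e)$ is closed. If $\bL$
is $K$-split, then $L_v\pi(e)$ diverges for every $v\in\SSS$.
\end{lem}

{\bf Proof.} Being reductive, $\bL$ is the stabilizer of a vector
$y\in K^N$ in some $K$-representation of $\G$ \cite[Proposition
7.7]{B2}. The set $\Gamma y$ has bounded denominators, so it is closed
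in $K_\SSS^N$. Hence its preimage $\Gamma L$ is closed in $G$, and so
is $L\Gamma$.

Let $\bL$ be split, and let $Y\subset L_v$ have bounded image in
$G/\Gamma$. Every character $\chi$ of $\bL$ maps $L\cap\Gamma$ into
$\OO^*$, so the homomorphism
$l\mapsto\prod_{v'\in\SSS}|\chi(l_{v'})|_{v'}$ is trivial on
$L\cap\Gamma$. By \eqref{proper} for $J=L$, it is bounded on $Y$,
where it equals $|\chi|_v$. As $\chi$ is arbitrary, $Y$ is bounded.
\qed

\section{Siegel sets in Bruhat coordinates}

Throughout this section we fix a place $v\in\SSS$.

\subsection{Reduction theory}
We need the following classical facts. Here $\OO_K$ is the ring of
integers of $K$.

\begin{thm}\label{classical}\
\begin{enumerate}
\item[(a)] $G_\infty=\Omega_\infty D_\infty\pr_\infty(F\,\G(\OO_K))$
for a compact $\Omega_\infty\subset G_\infty$ and a finite
$F\subset\G(K)$.
\item[(b)] $G_f=\Omega_f\pr_f(\Gamma)$ for a compact
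$\Omega_f\subset G_f$.
\item[(c)] $K_\SSS^*=B\,K_v^*\OO^*$ for a compact $B\subset K_\SSS^*$,
and $U/(U\cap\Gamma)$ is compact.
\end{enumerate}
\end{thm}

Part (a) is the covering theorem for Siegel sets \cite[Th\'eor\`eme
13.1]{B2}, applied to $\mathrm{R}_{K/\Q}\G$. Indeed, a Siegel set lies
in $\Omega_\infty D_\infty$ for a compact $\Omega_\infty$
\cite[Lemme 12.2]{B2}. Part (b) is the finiteness of the class number
\cite[Theorem 5.1]{B1}. Part (c) follows from the $\SSS$-unit theorem
and from the compactness of $K_\SSS/\OO$ \cite[ch.~II]{CF}.

\begin{lem}\label{siegel}
We have $G=\Omega D_v^+\Xi$, where $\Omega\subset G$ is compact and
$\Xi\subset\G(K)$ is a finite union of cosets $q\Gamma$ with
$\Gamma\Xi=\Xi$.
\end{lem}

{\bf Proof.} Since $\pr_f(F\,\G(\OO_K))$ is bounded, (a) and (b) give
$G=\Omega_1DF\Gamma$ with $\Omega_1$ compact. Since $\bD$ is split,
(c) gives $D=\Omega_2D_v(D\cap\Gamma)$ with $\Omega_2$ compact. If
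$Q\subset\G(K)$ is a set of representatives of the Weyl group of
$\bD$, then $D_v\subset Q^{-1}D_v^+Q$. Take
$\Omega=\Omega_1\Omega_2Q^{-1}$ and $\Xi=\Gamma Q\Gamma F\Gamma$. The
latter is a finite union of cosets because $\G(K)$ commensurates
$\Gamma$. \qed

\subsection{The decomposition}
Let $W\subset G_v$ be a set of representatives of the Weyl group of
$\bA_v$. It is finite and its elements normalize $\bA_v$.

\begin{lem}[cf.\ {\cite[Theorem 2.1]{ST}}]\label{bruhat}
Every compact subset of $G_v$ lies in $WC^-C^+$ for some compact sets
$C^-\subset U_v^-$ and $C^+\subset P_v$.
\end{lem}

{\bf Proof.} Choose a minimal parabolic $K_v$-subgroup $\bB$ with
$\bA_v\subset\bB\subset\bP$. Let $\bV$ be its unipotent radical, and
$\bV^-\subset\bP^-$ the unipotent radical of its opposite with respect
to $\bA_v$. By \cite[21.15 and 21.9]{B3},
$G_v=\bigcup_{w\in W}V_vwB_v$ and $w^{-1}V_vw\subset V_v^-V_v$. As
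$V_v^-B_v\subset U_v^-P_v$, the sets $wU_v^-P_v$ cover $G_v$. By
\eqref{cell} they are open and homeomorphic to $U_v^-\times P_v$. So
every point of $G_v$ has a neighborhood of the form $wC^-C^+$, and
finitely many of these cover a given compact set. \qed

\begin{prop}\label{decomposition}
There are compact sets $C^-\subset U_v^-$ and $C\subset G$, with
$\pr_v(C)\subset P_v$, such that every $x\in G$ can be written as
$$
x=w\,u\,d\,c\,\xi,\qquad w\in W,\ \ u\in C^-,\ \ d\in D_v^+,\ \ c\in
C,\ \ \xi\in\Xi .
$$
\end{prop}

{\bf Proof.} Write $x=\omega d\xi_0$ by Lemma \ref{siegel}. Apply
Lemma \ref{bruhat} to $\pr_v(\Omega)$ and use $P_v=M_v\ltimes U_v$.
This gives $\omega=wuzu'$, where $w\in W$, $u\in C^-$, $u'\in U_v$,
and $z$ lies in a fixed compact set $C_1\subset\Cent_G(D_v)$. (The
components of $\omega$ away from $v$ are included in $z$.) Thus
$$
x=w\,u\,d\cdot z\,(d^{-1}u'd)\cdot\xi_0 .
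$$
By Theorem \ref{classical}(c), $d^{-1}u'd=c_2\gamma$ with
$\gamma\in\Gamma$ and $c_2$ in a fixed compact set $C_2\subset U$. Put
$C=C_1C_2$, $c=zc_2$ and $\xi=\gamma\xi_0$. \qed

\medskip

With the notation of the proposition,
\begin{equation}\label{return}
(wd^{-1}w^{-1})\,x=w\,(d^{-1}ud)\,c\cdot\xi\in\Omega_0\,\xi ,
\end{equation}
where, by \eqref{contract}, $\Omega_0$ is a compact set independent of
$x$. Note that $wd^{-1}w^{-1}\in A_v$. So the compact set
$\pi(\Omega_0\Xi)$ meets every $A_v$-orbit, which for real groups is
one of the results of \cite{TW}.

\section{Divergent orbits}

\subsection{Main proposition}
In this section we prove that the conditions in Theorem \ref{main}(b)
are necessary.

\begin{prop}\label{divergent}
Let $\rank_\RR\G>0$ and let $T_\RR\pi(g)$ diverge. Then $\RR=\{v\}$
for some $v$, $\bA_v=\bD$, and $g\in\Cent_G(D_v)\G(K)$.
\end{prop}

Fix any $v\in\RR$ and keep the notation of \S3. Divergence is used
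only through the next lemma.

\begin{lem}\label{powers}
Let $T_\RR\pi(g)$ diverge and let $t\in T_\RR$. There are $w\in W$,
$\xi\in\G(K)$ and an infinite set of positive integers $k$ along which
$$
t^kg=w\,u_k\,d_k\,c_k\,\xi,\qquad u_k\in C^-,\ \ d_k\in D_v^+,\ \
c_k\in C,
$$
and the sequence $b_k=wd_k^{-1}w^{-1}t^k$ is bounded.
\end{lem}

{\bf Proof.} Write $t^kg=w_ku_kd_kc_k\xi_k$ by Proposition
\ref{decomposition}, and pass to a subsequence on which $w_k=w$. Then
$b_k\in T_\RR$, and $b_kg\in\Omega_0\xi_k$ by \eqref{return}. Hence
$b_k\pi(g)$ stays in the compact set $\pi(\Omega_0\Xi)$. Since the
orbit diverges, $b_k$ is bounded. Therefore
$\xi_k\in\Omega_0^{-1}b_kg$ is bounded too. Bounded subsets of $\Xi$
are finite, so $\xi_k$ is constant on a further subsequence. \qed

\subsection{Proof of Proposition \ref{divergent}}
We apply Lemma \ref{powers} to three kinds of elements $t$.

\emph{The rank.} Suppose that $\bA_v\ne\bD$. For each $w\in W$ choose
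a non-trivial character $\chi_w$ of $\bA_v$ that is trivial on
$w\bD w^{-1}$. The lattice of cocharacters of $\bA_v$ is not covered
by finitely many hyperplanes, so there is $t\in A_v$ with
$|\chi_w(t)|_v\neq1$ for all $w\in W$. For this $t$ we have
$b_k\in A_v$ and $\chi_w(b_k)=\chi_w(t)^k$, which contradicts the
boundedness of $b_k$. Thus $\bA_v=\bD$. This holds for every
$v\in\RR$, and $\rank_\RR\G>0$, so $\bD$ is non-trivial.

\emph{The number of places.} Suppose that $\RR$ contains a place
$v'\ne v$. Choose $t\in D_{v'}$ whose powers leave every compact set.
The $v'$-component of $b_k$ is $t^k$, again a contradiction. Thus
$\RR=\{v\}$.

\emph{Rationality.} Choose $t\in D_v$ with $|\alpha(t)|_v<1$ for all
$\alpha\in\Phi^+$. Now $w$ normalizes $\bD$, and
$w^{-1}t^kw=d_k\,(w^{-1}b_kw)$ with $d_k\in D_v^+$ and $b_k$ bounded.
It follows that $|\alpha(w^{-1}tw)|_v\le1$ for all $\alpha\in\Phi^+$.
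By the choice of $t$, this means that $w$ preserves $\Phi^+$. Hence
$w\in M_v$. In particular $w$ commutes with $t$, and so
$$
w^{-1}g_v\xi^{-1}=(t^{-k}u_kt^k)\cdot t^{-k}d_k\pr_v(c_k)
\in(t^{-k}u_kt^k)\,P_v .
$$
The left side does not depend on $k$, while $t^{-k}u_kt^k\to e$
because $u_k$ is bounded in $U_v^-$. Since $P_v$ is closed and
contains $w$, we obtain $g_v=p\,\xi$ with $p\in P_v$.

Exchanging the roles of $\bP$ and $\bP^-$, we also get $g_v=p'\xi'$
with $p'\in P_v^-$ and $\xi'\in\G(K)$. Then $\xi\xi'^{-1}=p^{-1}p'$ is
a $K$-point of $\bU\bP^-$. By \eqref{cell}, it equals $uq$ with
$u\in\bU(K)$ and $q\in\bP^-(K)$. The element $\eta=u^{-1}\xi=q\xi'$ of
$\G(K)$ satisfies
$$
g_v\eta^{-1}=pu=p'q^{-1}\in P_v\cap P_v^-=M_v .
$$
Thus $g\in\Cent_G(D_v)\,\eta$. \qed

\begin{cor}\label{intrinsic}
Let $\bE_v$, $v\in\SSS$, be any maximal $K_v$-split tori of $\G$, not
all trivial, and let $E=\prod_{v\in\SSS}\bE_v(K_v)$. If $E\pi(e)$
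diverges, then $\SSS=\{v\}$ and $\bE_v$ is defined over $K$.
\end{cor}

{\bf Proof.} By the conjugacy of maximal split tori,
$\bE_v=g_v^{-1}\bA_vg_v$ for some $g\in G$ and all $v$. Proposition
\ref{divergent}, with $\bT_v=\bA_v$ and $\RR=\SSS$, gives $\SSS=\{v\}$
and $\bE_v=\eta^{-1}\bD\eta$ with $\eta\in\G(K)$. \qed

\section{Proofs of Theorem \ref{main} and its corollaries}

\subsection{Proof of Theorem \ref{main}}
The conditions in (b) are necessary by Proposition \ref{divergent}.
Conversely, suppose that they hold, with $g\in\Cent_G(D_v)\eta$ and
$\eta\in\G(K)$. Then $\bL=\eta^{-1}\bD\eta$ is $K$-split, and
$L_v=g^{-1}D_vg$ is cocompact in $g^{-1}T_vg$. By Lemma \ref{rational}
the orbit diverges. This proves (b).

Equation \eqref{standard} says that $L_\RR$ is a cocompact subgroup of
$g^{-1}T_\RR\,g$. So the conditions in (a) are sufficient, again by
Lemma \ref{rational}. Now let $T_\RR\pi(g)$ be closed. If
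$\RR\ne\SSS$, then $G_\RR\cap\Gamma$ is trivial, so the orbit
diverges. By (b), $\RR$ is a singleton, and the preceding paragraph
provides a split torus $\bL$ as required.

It remains to treat $\RR=\SSS$. Put $\bT_v'=g_v^{-1}\bT_vg_v$,
$\bA_v'=g_v^{-1}\bA_vg_v$ and $T'=g^{-1}T_\SSS\,g$. Let $\bL$ be the
largest $K$-torus of $\G$ that lies in $\bT'_v$ for all $v\in\SSS$. It
exists because the product of two such tori is another one. We shall
show that $T'/L$ is compact.

The identity component of the Zariski closure of $T'\cap\Gamma$ in
$\G$ is a $K$-torus lying in every $\bT_v'$. Hence $L$ contains a
subgroup of finite index of $T'\cap\Gamma$. As $T'\pi(e)$ is closed,
\eqref{proper} shows that
\begin{equation}\label{modL}
\begin{gathered}
\text{every $Y\subset T'$ with $\pi(Y)$ bounded lies in $BL$}\\
\text{for some compact $B\subset T'$.}
\end{gathered}
\end{equation}

The group $\bH=\Cent_\G(\bL)$ is a connected reductive $K$-group that
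contains every $\bT_v'$. Let $\bH'$ be its derived group. Then
$\bE_v=(\bA_v'\cap\bH')^\circ$ is a maximal $K_v$-split torus of
$\bH'$. Put $E=\prod_{v\in\SSS}\bE_v(K_v)$. Since $\bL$ is central in
$\bH$, the group $\bE_v\cap\bL$ is finite. So the product morphism
$\bE_v\times\bL\to\bT_v'$ is finite, and the product map
$E\times L\to T'$ is proper. Consequently $E\cap BL$ is bounded for
every compact $B\subset T'$. By \eqref{modL}, the orbit $E\pi(e)$
diverges in $G/\Gamma$, and therefore also in $H'/(H'\cap\Gamma)$.

If some $\bE_v$ were non-trivial, Corollary \ref{intrinsic} for $\bH'$
would show that $\SSS=\{v\}$ and that $\bE_v$ is defined over $K$.
Then $\bE_v\subset\bL$ by the definition of $\bL$, although
$\bE_v\cap\bL$ is finite. So all $\bE_v$ are trivial, and $\bH'$ is
anisotropic over $K$.

A maximal $K$-split torus of $\bH$ is therefore central in $\bH$.
Hence it lies in every $\bA_v'$, and so in $\bL$. Lemma \ref{siegel}
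for $\bH$ now gives $H=L\,\Omega\,\Xi$ with $\pi(\Omega\,\Xi)$
compact. As $L\subset T'\subset H$, we get $T'=LY$ with
$Y=T'\cap\Omega\,\Xi$. By \eqref{modL}, $T'=BL$ with $B$ compact. This
proves (a).

For the last assertion, fix $v\in\RR$. The quotient of
$g_v^{-1}T_vg_v$ by its maximal compact subgroup is isomorphic to
$\Z^s$ for non-archimedean $v$ and to $\R^s$ for archimedean $v$. The
image of $L_v$ in this quotient is closed and cocompact. In the first
case it has finite index. In the second it has finitely many connected
components, so it is all of $\R^s$. Finally, if $\bT_v$ is split, then
$L_v=g_v^{-1}T_vg_v$ by \S\ref{groups}. \qed

\subsection{Proof of Corollaries \ref{dichotomy} and \ref{local}}
We saw above that a closed orbit diverges when $\RR\ne\SSS$. Corollary
\ref{dichotomy} follows from this and Theorem \ref{main}(b).

Let $T_\RR\pi(g)$ be closed and locally divergent. Theorem
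\ref{main}(a) gives (i) and a torus $\bL$. Part (b), applied at a
place $v\in\RR$ of positive rank, shows that $\bD$ is non-trivial. So
(b) applies at every $v\in\RR$. It gives (ii), and shows that
$g_v^{-1}\bD g_v$ is a maximal $K$-split torus of $\G$. This torus
lies in $\bL$ by \S\ref{groups}. It is thus the maximal $K$-split
subtorus of $\bL$, and does not depend on $v$. Writing it as
$\eta^{-1}\bD\eta$ with $\eta\in\G(K)$, we get
$g\in\Norm_G(D_\RR)\eta$, which is (iii).

Conversely, assume (i)--(iii), with $g\in\Norm_G(D_\RR)\eta$. Put
$\bL=\eta^{-1}\bD\eta$. Then $L_v$ is cocompact in $g^{-1}T_vg$ for
all $v\in\RR$, and Lemma \ref{rational} shows that the orbit is closed
and locally divergent. \qed

\subsection{Remarks}\label{remarks}
The following examples, both with $K=\Q$ and $\SSS=\{\infty,2\}$,
explain the wording of Theorem \ref{main}(a).

(a) When $\RR\ne\SSS$, condition \eqref{standard} alone does not make
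the orbit closed. Let $\RR=\{\infty\}$ and let $\G=\bT_v=\bL$ be the
norm one torus of $\Q(\sqrt2)$. Then \eqref{standard} holds. But the
non-compact group $T_\RR$ acts freely on the compact space $G/\Gamma$,
so it has no closed orbit.

(b) The set $C$ cannot always be a group. Let $\RR=\SSS$,
$\G=\bT_2=\mathrm{R}_{\Q(i)/\Q}\G_m$ and $\bT_\infty=\bD=\G_m$. The
orbit $T_\SSS\pi(e)$ is closed, since $D$ is cocompact in $T_\SSS$. In
\eqref{standard}, the inclusion $L_\infty\subset T_\infty$ forces
$\bL\subset\bD$. A compact subgroup of $T_2=\Q_2(i)^*$ consists of
units, and $1+i$ is not the product of a unit and an element of
$\Q_2^*$.

\section{Application to decomposable forms}

We use the following interpolation remark. If $Y\subset\OO^n$ is
Zariski dense, then evaluation at suitable points $a_1,\dots,a_N\in Y$
identifies the space of forms of degree $m$ over $K$ with $K^N$, and
hence the space of such forms over $K_\SSS$ with $K_\SSS^N$. Note also
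that the $K$-rational zeros of a non-zero polynomial over $K_v$ lie in
a proper $K$-subvariety, as one sees by expanding its coefficients in
a basis over $K$.

The case $m=n$ below follows \cite[\S7]{T}. The case $m<n$ is reduced
to it by restriction to rational subspaces, as in the familiar
reduction of the Oppenheim conjecture to ternary forms.

\medskip

{\bf Proof of Theorem \ref{forms}.} After clearing denominators, it is
enough to show that $f\in K_\SSS^*\,h$ for a form $h$ over $K$.

\emph{The case $m=1$.} Choose $y\in\OO^n$ with $f(y)\in K_\SSS^*$. The
group $f(y)\OO$ is cocompact in $K_\SSS$, so it has finite index in
the discrete group $f(\OO^n)$. Hence $f/f(y)$ has coefficients in $K$.

\emph{The case $m=n\ge2$.} Let $\G=\mathbf{SL}_n$, let $\bT_v=\bD$ be
the diagonal torus, and put $f_0=x_1\cdots x_n$. Then
$f\in K_\SSS^*\,(f_0\circ g)$ for some $g\in G$. The forms
$f\circ\gamma$, $\gamma\in\Gamma$, take values in $f(\OO^n)$ at the
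points $a_j$, so they make up a closed set. The preimage of this set
under $x\mapsto f\circ x$ is $J\Gamma$, where $J$ is the stabilizer of
$f$ in $G$. Thus $J\pi(e)$ is closed. By unique factorization,
$g^{-1}Dg$ has finite index in $J$, so $g^{-1}Dg\,\pi(e)$ is closed as
well. By Theorem \ref{main}(a) and \S\ref{groups}, there is a
$K$-torus $\bL$ with $g_v^{-1}\bD g_v=\bL$ for all $v$. The
$\bD$-invariant forms of degree $n$ are the multiples of $f_0$. So the
$\bL$-invariant ones form a line, which is defined over $K$ and
contains every $f_v$.

\emph{The case $2\le m<n$.} Write $f_v=l_1^{(v)}\cdots l_m^{(v)}$.
Choose $y_1,\dots,y_m\in\OO^n$ such that
\begin{equation}\label{generic}
f_v(y_2)\ne0\quad\text{and}\quad\det\big(l_i^{(v)}(y_j)\big)\ne0
\qquad\text{for all }v\in\SSS .
\end{equation}
The previous case applies to the form $f(z_1y_1+\dots+z_my_m)$ in the
variables $z_1,\dots,z_m$, and shows that $f(y_1)/f(y_2)\in K$. With
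$y_2,\dots,y_m$ fixed, \eqref{generic} holds for a Zariski dense set
of $y_1\in\OO^n$. By interpolation, $f/f(y_2)$ has coefficients in
$K$. \qed

\end{document}
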